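\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{Grid drawings of graphs on translation surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Si$ be a closed oriented surface of genus $g\ge 1$. We determine which triangulations of $\Si$ can be realized with straight edges on a translation surface; every simple triangulation can. We then show that any simple graph with $m$ edges, cellularly embedded in $\Si$, has a straight-line grid drawing on a square-tiled surface of genus $g$ with at most $\exp(C\log^3(2g))\,m^2$ squares, where $C$ is an absolute constant. For each $g$, the exponent $2$ is optimal. This extends the theorem of de Fraysseix--Pach--Pollack and Schnyder to every genus.
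\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A {\bf grid drawing} of a planar graph places the vertices at points of $\Z^2$ and represents the edges by straight segments that do not cross. De Fraysseix, Pach and Pollack \cite{FPP} and Schnyder \cite{Sch} proved that every simple planar graph with $n$ vertices has a grid drawing of area $O(n^2)$, and this order cannot be improved.

In positive genus, the part of the grid is played by a {\bf square-tiled surface}. This is a closed connected surface made of unit squares, where right sides are glued to left sides and top sides to bottom sides by translations. A grid drawing on such a surface has its vertices at corners of the squares, and its edges are segments with no cone point in their interior. Since the gluings are translations, each edge has a well-defined vector in $\Z^2$. It is natural to ask whether every embedded graph has such a periodic drawing, and how many squares are needed.

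Both questions have been studied on the torus. Straight-line drawings exist by Mohar \cite{Moh}. Gon\c calves and L\'ev\^eque \cite{GL} obtained area $O(n^4)$ for simple triangulations, and Castelli Aleardi, Devillers and Fusy \cite{CDF} lowered this to $O(n^{5/2})$.

In genus $g\ge 2$, the available methods produce drawings of other kinds. Colin de Verdi\`ere \cite{CdV} gives geodesic drawings on hyperbolic surfaces, where there is no grid. Duncan, Goodrich and Kobourov \cite{DGK} and Chambers, Eppstein, Goodrich and L\"offler \cite{CEGL} cut the surface open and draw the resulting disc in polynomial area, but the two copies of a cut need not match, as is pointed out in \cite{CDF}. Gortler, Gotsman and Thurston \cite{GGT} integrate a pair of discrete harmonic 1-forms. This does give matching by translations, and an embedding on the torus, but in higher genus some faces may be folded over. The seamless parametrizations of \cite{CSZZ} have no folds, but they subdivide the mesh and allow rotations in the gluing. Finally, the Schnyder woods behind \cite{Sch,GL} have been defined in any genus \cite{GKL}, but there even their existence was left as a conjecture. For $g\ge 2$, we know of no earlier area bound for drawings on square-tiled surfaces, and of no earlier proof that they always exist.

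The present paper answers both questions in every genus.

In Section~\ref{sec:exist}, we describe straight-line realizations of a triangulation by $\R^2$-valued flows on the dual cubic graph, subject to one sign condition at each vertex. We characterize the graphs that carry such a flow (Theorem~\ref{thm:exist} and Corollary~\ref{cor:char}).

Section~\ref{sec:quad} deals with the dependence on the size of the graph. The dual graph contains a subgraph with $O(g)$ branches that carries all of the topology (Proposition~\ref{prop:skeleton}). A suitable flow on this subgraph extends to the whole graph with quadratic area (Proposition~\ref{prop:extend}).

Section~\ref{sec:genus} deals with the dependence on the genus. We build any 3-edge-connected cubic graph in logarithmically many rounds, and control the loss of precision in each round (Theorem~\ref{thm:qp}). Together, these results give the following.

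\begin{thmintro}
There is an absolute constant $C$ with the following property. Let $G$ be a simple graph with $m$ edges, cellularly embedded in a closed oriented surface $\Si$ of genus $g\ge 1$. Then $\Si$ can be given the structure of a square-tiled surface with at most
\[
\exp\big(C\log^3(2g)\big)\,m^2
\]
squares, for which $G$ is a grid drawing.
\end{thmintro}

For fixed $g$, the bound is optimal up to a constant factor (Example~\ref{ex:nested}). For $g=1$, it replaces $O(n^{5/2})$ by $O(n^2)$ for simple graphs; note that \cite{CDF} also treats convex drawings and some non-simple maps, which we do not. Since $g\le m/2$, the area is quasi-polynomial in $m$ whatever the genus. We have not been able to make the dependence on $g$ polynomial.

\section{Triangulations of translation surfaces}
\label{sec:exist}

In this section, we decide which triangulations can be drawn with straight edges on a translation surface, with no regard to the area. Paragraph~\ref{sub:flows} restates the problem in terms of flows, and Paragraph~\ref{sub:bridges} collects some graph theory. The answer is given in Paragraph~\ref{sub:exist}.

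\subsection{Positive flows}
\label{sub:flows}

Let $T$ be a triangulation of a closed connected oriented surface $\Si$. Loops and multiple edges are allowed, and $T$ is {\bf simple} if it has none. A {\bf realization} of $T$ assigns to each face a non-degenerate, positively oriented Euclidean triangle, so that the two copies of each edge differ by a translation. Gluing these triangles makes $\Si$ a {\bf translation surface}: a flat surface with trivial holonomy, whose cone angles are positive multiples of $2\pi$. (See \cite{Zor} for background.)

If all sides have integer vectors, this surface covers $\R^2/\Z^2$ with branching only over the origin. It is then square-tiled, the number of squares is its area, and $T$ is a grid drawing. Conversely, every grid drawing of $T$ is such a realization, since by Gauss--Bonnet a face with three straight sides contains no cone point.

The dual graph $\G$ of $T$ is a connected cubic {\bf ribbon graph}, that is, the half-edges at each vertex are cyclically ordered. The {\bf genus} of a ribbon graph is that of the closed surface obtained by capping off its faces. Subgraphs will always carry the induced cyclic orders.

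\begin{definition}
A {\bf flow} on $\G$ assigns to each oriented edge $e$ a vector $z_e\in\R^2$, which changes sign with the orientation, so that the three vectors leaving any vertex add up to zero. If these vectors at $v$ are $z_1,z_2,z_3$ in counterclockwise order, set
\[
A_v=\det(z_1,z_2)=\det(z_2,z_3)=\det(z_3,z_1).
\]
The flow is {\bf positive} if $A_v>0$ for all $v$, and {\bf generic} if $\det(z_e,z_f)\neq 0$ for any two distinct edges $e,f$. Its {\bf size} is $\max_e|z_e|$, and its {\bf area} is $\frac12\sum_vA_v$.
\end{definition}

Reading $z_1,z_2,z_3$ as the sides of a face, traversed counterclockwise, identifies positive flows on $\G$ with realizations of $T$. Linear maps of positive determinant preserve positivity.

We shall often use the following formula. Consider a path through $v$, oriented so that the third edge at $v$ lies on its right. Let $u$ be the vector of either edge of the path at $v$, and let $w$ be the vector of the third edge, oriented towards $v$. Then
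\begin{equation}\label{eq:side}
A_v=\det(u,w).
\end{equation}

If $T$ is simple, then $\G$ is 3-edge-connected. Indeed, a cut of $\G$ is dual to a non-empty subgraph of $T$ with even degrees, and this subgraph contains a cycle. The only 3-edge-connected cubic graph that is not simple is the {\bf theta graph} $\Theta$, with two vertices and three edges.

\begin{lemma}\label{lem:generic}
Let $\G$ be 3-edge-connected with $E$ edges. Generic flows are dense among flows. If $\G$ has a positive integer flow of size $M$, then it has a generic positive integer flow of size at most $10M^2E^3$.
\end{lemma}
\begin{proof}
A flow is freely determined by its values on the edges outside a spanning tree. For $e\ne f$, some cycle contains $e$ but not $f$, and vice versa. Hence $\prod_{\{e,f\}}\det(z_e,z_f)$ is a non-zero polynomial in these values, of degree less than $E^2$. This proves the first claim.

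Let $z$ be the given integer flow, and set $N=8ME^3$. The polynomial does not vanish at $Nz+w$ for some flow $w$ whose free coordinates lie in $\{0,\dots,E^2\}$. Such a $w$ has size at most $2E^3$. The flow $Nz+w$ is therefore positive, as $N^2-4NME^3-4E^6>0$.
\end{proof}

\subsection{Insertions and bridges}
\label{sub:bridges}

An {\bf insertion} in a cubic graph subdivides two distinct edges and joins the two new vertices, with any cyclic orders at these vertices. It preserves 3-edge-connectivity: a cut either separates two old vertices, or has a side consisting of one or both of the new vertices.

Let $\G$ be cubic and 3-edge-connected, and let $H$ be a connected subgraph of minimum degree at least two. A {\bf bridge} of $H$ is either an edge outside $H$ with both ends on $H$, or a component of $\G-V(H)$ together with the edges joining it to $H$. The half-edges at which a bridge meets $H$ are its {\bf legs}. By the vertices of a bridge, we mean those not in $H$.

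We call $H$ a {\bf skeleton} if it is a subdivision of a 3-edge-connected cubic ribbon graph $\bar H$. The paths corresponding to the edges of $\bar H$ are its {\bf branches}. A skeleton is {\bf stable} if every bridge has legs on at least two branches.

The next lemma is a form of a theorem of Tutte (see \cite{Wol}). We include the proof because we need to keep track of the cyclic orders.

\begin{lemma}\label{lem:tutte}
Let $P$ be a path in $H$ whose interior vertices have degree two in $H$. Call a bridge {\bf local} if all its legs end at interior vertices of $P$. Then $P$ can be replaced by a path which has the same first and last edges, lies in the union of $P$ and its local bridges, and has no local bridge.
\end{lemma}
\begin{proof}
The span of a local bridge is the subpath of $P$ between its extreme legs. Suppose that there is a local bridge, and let $I$ be a component of the union of all the spans. If the third edge at every vertex of $I$ belonged to a local bridge, then $I$ and these bridges would be joined to the rest of $\G$ by only two edges. So some vertex strictly inside the span of a local bridge $X$ carries a leg of a non-local bridge.

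Replace the span of $X$ by a path through $X$. All edges that were in non-local bridges remain so, and the edges of the span join them. Hence this operation can be repeated only finitely many times.
\end{proof}

Rerouting one branch of a skeleton in this way does not change the ribbon graph $\bar H$, and creates no bridge local to another branch. Treating the branches in turn, we see that \emph{every skeleton can be replaced by a stable one with the same $\bar H$}.

\subsection{An existence theorem}
\label{sub:exist}

\begin{theorem}\label{thm:exist}
A 3-edge-connected cubic ribbon graph has a positive flow if and only if its genus is positive.
\end{theorem}

The proof rests on a ribbon version of the Barnette--Gr\"unbaum construction of 3-connected graphs \cite{BG}.

\begin{lemma}\label{lem:BG}
A 3-edge-connected cubic ribbon graph $\G$ of positive genus is obtained from the theta graph of genus one by a sequence of insertions.
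\end{lemma}
\begin{proof}
The simple cycles of $\G$ span $H_1(\Si;\Z_2)$, so two of them, $\gamma$ and $\gamma'$, have odd intersection number. They meet along disjoint paths, and $\gamma'$ passes from one side of $\gamma$ to the other along an odd number of these. Hence some arc of $\gamma'$ outside $\gamma$ has its ends on opposite sides of $\gamma$. Together with $\gamma$, this arc forms a skeleton which is a theta graph of genus one.

Given any skeleton $H$, make it stable. If $H\ne\G$, some bridge contains a path joining two distinct branches. Adding this path to $H$ performs an insertion in $\bar H$. Repeat until $H=\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Gauss--Bonnet, there is no translation structure on the sphere. On the theta graph of genus one, the edges have the same cyclic order at both vertices, so the sides of any positively oriented triangle give a positive flow.

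It remains to check that positive flows survive an insertion between two edges $e$ and $f$. By Lemma~\ref{lem:generic}, we may assume that $z_e$ and $z_f$ are not parallel. By \eqref{eq:side}, positivity at the two new vertices prescribes the signs of $\det(z_e,\zeta)$ and $\det(z_f,\zeta)$, where $\zeta$ is the vector of the new edge. Choose $\zeta$ with these signs, and add a small multiple of it along a cycle through the new edge.
\end{proof}

Now let $\G$ be cubic with no cut edge. Splitting $\G$ along a 2-edge-cut produces two smaller graphs of the same kind, in each of which the opposite side of the cut is replaced by a single edge. Split repeatedly until all the {\bf components} are 3-edge-connected.

\begin{corollary}\label{cor:char}
A triangulation has a realization if and only if its dual graph has no cut edge and all its components have positive genus. In particular, every simple triangulation of positive genus has a realization.
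\end{corollary}
\begin{proof}
A flow vanishes on a cut edge. Across a 2-edge-cut, a positive flow amounts to two positive flows that agree on the new edge. Any two positive flows can be made to agree there by a linear map of positive determinant.
\end{proof}

\section{Drawings of quadratic area}
\label{sec:quad}

Throughout this section, $\G$ is a 3-edge-connected cubic ribbon graph of genus $g\ge1$ with $m$ edges, embedded in its surface $\Si$. We first find a skeleton of bounded complexity that cuts $\Si$ into discs (Paragraph~\ref{sub:delete}). We then draw its bridges (Paragraphs~\ref{sub:disc} and \ref{sub:signs}), and assemble the drawings (Paragraph~\ref{sub:extend}).

\subsection{Deleting edges}
\label{sub:delete}

Assume that $\G\ne\Theta$. An {\bf induced matching} is a set $F$ of edges no two of which share an end or are joined by an edge. As each edge excludes at most twelve others, any set of $r$ edges contains an induced matching with at least $r/13$ edges.

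Let $\G\div F$ be obtained by deleting $F$ and suppressing the vertices of degree two. We say that $F$ is {\bf deletable} if $\G\div F$ is 3-edge-connected. One recovers $\G$ from $\G\div F$ by insertions that subdivide each edge at most once, so subsets of deletable sets are deletable. A 3-edge-cut is {\bf non-trivial} if neither side is a single vertex.

\begin{lemma}\label{lem:cuts}
Let $s$ be the number of non-trivial 3-edge-cuts of $\G\neq\Theta$.
\begin{enumerate}
\item[(i)] An edge that lies in no non-trivial 3-edge-cut is deletable.
\item[(ii)] There is a set of more than $s/2$ edges in which every induced matching is deletable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A cut of size at most two in $\G\div e$ lifts to a cut of the same size in $\G-e$. Since $\G$ is 3-edge-connected, the ends of $e$ lie on opposite sides, and we get a non-trivial 3-edge-cut containing $e$.

(ii) Write $\partial(X)$ for the number of edges leaving a vertex set $X$. Two 3-edge-cuts with sides $X$ and $Y$ cannot cross. Otherwise, submodularity would give $\partial(X\cap Y)=\partial(X\setminus Y)=3$, so that $\partial(X)$ would be even.

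Given a non-trivial 3-edge-cut, form two smaller graphs by contracting one side or the other to a marked vertex. As the cuts do not cross, repeating this produces $s+1$ pieces. Each piece has at least four vertices and no non-trivial 3-edge-cut, and the marked vertices join the pieces in the pattern of a tree. Conversely, joining two 3-edge-connected cubic graphs at marked vertices gives a 3-edge-connected graph, again by submodularity.

More than half of the pieces have at most two marked vertices. Such a piece has an edge with no marked end: it is either $K_4$, where two vertices meet only five of the six edges, or has at least nine edges. Choose one such edge in each of these pieces. It is deletable in its piece by (i), and deleting it commutes with joining the pieces.
\end{proof}

\begin{proposition}\label{prop:skeleton}
The graph $\G$ has a stable skeleton of genus $g$ with at most $42g$ branches.
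\end{proposition}
\begin{proof}
Deleting an edge that borders two distinct faces preserves the genus. Delete deletable edges of this kind, one at a time, for as long as possible. Let $\G'$ be the resulting graph and $E$ its number of edges. We may assume that $\G'\ne\Theta$. By Lemma~\ref{lem:cuts}, the set $R$ of deletable edges of $\G'$ satisfies
\[
|R|\ge\max(E-3s,\,s/2)\ge E/7,
\]
and each of them is dual to a loop.

If $\G'-R$ has $c>1$ components, then $|R|\ge 3c/2$. So in all cases $R$ contains a subset $R_0$ with $|R_0|=|R|-(c-1)\ge|R|/3$ whose removal leaves $\G'$ connected. The loops dual to $R_0$ are linearly independent in $H_1(\Si;\Z_2)$, since a relation would give a cut of $\G'$ inside $R_0$. Thus $|R_0|\le 2g$ and $E\le 42g$. Finally, $\G$ contains a subdivision of $\G'$, which can be made stable.
\end{proof}

\subsection{Triangulated discs}
\label{sub:disc}

A connected subgraph $H$ of genus $g$ is {\bf cellular}: it cuts $\Si$ into discs. A bridge $B$ of such a subgraph lies in one of these discs, so its legs are cyclically ordered. If $B$ has at least one vertex, it is dual to a triangulated disc, whose boundary edges correspond to the legs. This disc has no loops or multiple edges, because they would enclose one side of a cut of size at most two in $\G$.

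Flows on $B$ are defined as before, with conditions only at the vertices of $B$. Legs are always oriented away from $B$, so their vectors add up to zero.

The following lemma is the planar theory of \cite{FPP,Sch}, written in terms of flows. A base consisting of several edges is also used in \cite{CDF}. Set
\[
s_1=(2,0),\qquad s_2=(-1,1),\qquad s_3=(-1,-1).
\]

\begin{lemma}\label{lem:schnyder}
Let $D$ be a triangulated disc without loops or multiple edges. Suppose that its boundary consists of two paths, the base and the top, and that the base is an induced path. Give each triangle $t$ a positive integer weight $\omega_t$, and let $W$ be the total weight. Then the dual of $D$ has a positive integer flow with coordinates at most $4W$ in absolute value, such that:
\begin{enumerate}
\item[(i)] a base edge of a triangle $t$ carries $\lambda s_1$ for some integer $\lambda\ge\omega_t$, and these integers add up to $W$;
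\item[(ii)] each top edge carries a positive multiple of $s_2$ or of $s_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We remove vertices one at a time, together with their triangles. The remaining triangles will always be those between the base and a simple path with the same ends, the contour. Initially, the contour is the top.

Suppose that the contour is not the base. We claim that it has a vertex $v$ off the base with only two neighbours on the contour. If the contour is an induced path, any vertex off the base will do, and there is one because the base is induced. Otherwise, take an edge joining two non-consecutive vertices of the contour, as close as possible along it. This edge and the contour bound a disc of remaining triangles. A vertex strictly between the ends of this edge has no further neighbour on the contour, by planarity and minimality. It is not on the base, since the base cannot enter this disc. This proves the claim.

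The remaining triangles at $v$ form a fan. In each of them, number the sides $1,2,3$ counterclockwise, starting with the side opposite to $v$. Then remove $v$.

In the end, all base edges have number $1$, and all top edges have number $2$ or $3$. Crossing side $1$ of a triangle leads to a triangle removed later, or out through the base. Crossing side $2$, or side $3$, leads along the fan and then to a triangle removed earlier, or out through the top. So by repeatedly crossing side $i$, one always leaves $D$. For each triangle $t$ and each $i$, send $\omega_ts_i$ along the path defined in this way from $t$. As $s_1+s_2+s_3=0$, the sum is a flow. It satisfies (i), (ii) and the bound on the coordinates.

To check positivity at $t$, let $\varphi_{ji}$ be the net weight of paths of type $i$ leaving $t$ through side $j$. Thus, side $j$ carries $z_j=\sum_i\varphi_{ji}s_i$. We have $\varphi_{ji}\le0$ for $j\ne i$, and $\sum_j\varphi_{ji}=\omega_t$. So the matrix $\varphi$ has a positive and strictly dominant diagonal, and $\det\varphi>0$. Since $\det(s_i,s_{i+1})=2$ for all $i$ modulo $3$, we get $\det(z_1,z_2)=2\det(\varphi)/\omega_t>0$.
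\end{proof}

\subsection{Bridges with prescribed signs}
\label{sub:signs}

Consider the cone $\K=\{(x,y): x>0,\ |y|\le x\}$, and let $|B|$ denote the number of edges of a bridge $B$. In the next proof, the disc is cut along dual paths, like the rivers of \cite{DGK,CEGL}.

\begin{lemma}\label{lem:signs}
Let $B$ be a bridge of a cellular subgraph $H$. Give each leg $\ell$ a sign $\epsilon_\ell$, and suppose that these signs form $k$ maximal runs in the cyclic order, with $2\le k\le 2^t$. Then $B$ has a positive integer flow such that
\[
z_\ell=(x_\ell,y_\ell)\in\epsilon_\ell\K\quad\text{for every leg }\ell,
\]
and such that $\sum_\ell|x_\ell|$ and the absolute values of all coordinates are at most $32^t|B|$.
\end{lemma}
\begin{proof}
We argue by induction on $t$. Suppose first that $k=2$. If $B$ is a single edge, give it the vector $\pm(1,0)$. Otherwise, let $D$ be the dual disc, which has at least three boundary edges. Since $z\mapsto-z$ preserves positivity, we may assume that the negative run has at least two legs. Take it as the top, and the positive run as the base.

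The edges joining non-consecutive vertices of the base are interior and do not cross. The outermost ones cut off smaller discs, which we call pockets. What remains is a disc whose base is induced. Give each of its triangles weight $1$, plus the number of triangles in the adjacent pockets, and apply Lemma~\ref{lem:schnyder}. The total weight $W$ is the number of triangles of $D$.

The edge cutting off a pocket now carries $\lambda s_1$, where $\lambda\le W$ exceeds the number of triangles in the pocket. Apply Lemma~\ref{lem:schnyder} to the pocket, with this edge as base and with total weight $\lambda$, and change the sign of the resulting flow. The two flows agree on the common edge, and the other legs of the pocket carry vectors in $\K$. All coordinates are at most $4W$, and $\sum|x_\ell|=4W\le 4|B|$.

Now let $k\ge4$, and let the runs be $R_1,\dots,R_k$. Choose an even $j$ with $2\le j\le k-2$, such that $j$ and $k-j$ are both at most $2^{t-1}$. Let $P$ be a path in $B$ from the first leg of $R_1$ to the last leg of $R_j$. These two legs have opposite signs, and we orient $P$ from the negative one to the positive one. By Lemma~\ref{lem:tutte}, we may assume that $P$ has no local bridge.

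The subgraph $H\cup P$ is cellular. Each of its bridges $B'\subset B$ has some new legs, all on the same side of $P$, and at least one old leg. The old legs of $B'$ form a subsequence of $R_1,\dots,R_j$ or of $R_{j+1},\dots,R_k$. They keep their signs. Give all the new legs of $B'$ the sign of its first old leg, unless all its old legs have the same sign, in which case give them the opposite one. The number of runs of $B'$ then lies between $2$ and $2^{t-1}$, so the induction hypothesis applies to $B'$.

Apply to the flow on $B'$ one of the two maps
\[
(x,y)\longmapsto(3x,\ \pm2x+y).
\]
Both have positive determinant. They send $\K$ into the part of $\K$ where $\pm y\ge x/3$. So the old legs still lie in the required cones. Choose the map so that the new legs have $y>0$ if $B'$ is on the right of $P$, and $y<0$ if it is on the left.

Set $Q=32^{t-1}\sum_{B'}|B'|$. Give the first edge of $P$ the vector $(13Q+1,0)$, and extend along $P$ by conservation. Every edge of $P$ then carries a vector $(x,y)$ with
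\[
10Q<x\le16Q+1,\qquad|y|\le3Q.
\]
These vectors have slope less than $1/3$ in absolute value, while the new legs have slope at least $1/3$ in absolute value. By \eqref{eq:side}, the flow is positive at the interior vertices of $P$. The two end legs of $P$ lie in the required cones. Finally, $\sum|x_\ell|$ and all coordinates are at most $32Q+2\le32^t|B|$.
\end{proof}

\subsection{Extending a flow from a skeleton}
\label{sub:extend}

From now on, the constants implied in the notation $O(\cdot)$ are absolute.

\begin{proposition}\label{prop:extend}
Let $H$ be a stable skeleton of $\G$, of genus $g$ and with $E$ branches. Suppose that $\bar H$ has a generic positive integer flow of size $M$. Then $\G$ has a positive integer flow of size at most $(EM)^{O(1)}m$ and area at most $(EM)^{O(1)}m^2$.
\end{proposition}
\begin{proof}
View the given flow as a flow $z^0$ on $H$, constant along each branch. For a leg $\ell$, let $a_\ell$ be the vector of its branch, oriented so that $\ell$ lies on the right.

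Fix a bridge $B$. By stability and genericity, two of its legs have non-parallel vectors $a$ and $a'$. The sector where $\det(a,\cdot)>0>\det(a',\cdot)$ is spanned by some $b\in\{\pm a\}$ and $b'\in\{\pm a'\}$. One of the vectors $b+jb'$ with $1\le j\le E+1$ is parallel to no branch vector. Call it $q$, so that $|q|\le(E+2)M$. Let $\epsilon_\ell$ be the sign of $\det(a_\ell,q)$. These signs are not all equal. They are constant on each side of each branch, so they form at most $2E$ runs.

Take the flow on $B$ given by Lemma~\ref{lem:signs}, where we may assume $2^t\le4E$. Apply to it the map
\[
(x,y)\longmapsto Rx\,q+y\,q^\perp,\qquad R=(E+2)M^2+1,
\]
where $q^\perp$ is $q$ rotated by $\pi/2$. Set $R'=(R+1)(E+2)M$. The resulting leg vectors $w_\ell$ satisfy
\[
\det(a_\ell,w_\ell)\ge|x_\ell|\ge1,\qquad|w_\ell|\le R'|x_\ell|.
\]
Do this for all bridges, and set $\Lambda=R'(4E)^5m$. Then $\Lambda$ bounds the sum of all the $|w_\ell|$, as well as the size of the flow on each bridge.

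The $w_\ell$ add up to zero. So there are integer vectors $c_e$, supported on a spanning tree of $H$ and of norm at most $\Lambda$, that restore conservation at the vertices of $H$. Give $H$ the vectors $Nz^0+c$, with $N=4\Lambda(R'+M)$. At a vertex of $\bar H$, we have
\[
A_v\ge N^2-2NM\Lambda-\Lambda^2>0.
\]
At the end $v$ of a leg $\ell$, formula \eqref{eq:side} gives
\[
A_v\ge(N-\Lambda R')|x_\ell|>0.
\]
The flow is therefore positive, and its size is at most $M'=NM+\Lambda$.

In $\sum_vA_v$, the vertices of $\bar H$ contribute at most $EM'^2$, and the ends of legs at most $M'\Lambda$. The areas of the triangles of a bridge add up to the signed area of the closed polygon with sides $w_\ell$. So the bridges contribute at most $\Lambda^2$ in total.
\end{proof}

\begin{corollary}\label{cor:fixed}
For each $g\ge1$, there is a constant $C_g$ such that $\G$ has a positive integer flow of size at most $C_gm$ and area at most $C_gm^2$.
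\end{corollary}
\begin{proof}
Proposition~\ref{prop:skeleton} leaves only finitely many possibilities for $\bar H$. Each of them has a positive flow by Theorem~\ref{thm:exist}. This flow can be taken rational and generic, and hence integer.
\end{proof}

\section{The dependence on the genus}
\label{sec:genus}

In the proof of Theorem~\ref{thm:exist}, each of the many insertions has to be small with respect to all the previous ones, which gives a very poor value of $C_g$. The goal of this section is the following estimate.

\begin{theorem}\label{thm:qp}
A 3-edge-connected cubic ribbon graph of positive genus with $E$ edges has a generic positive integer flow of size at most $\exp(O(\log^3E))$.
\end{theorem}

\subsection{A hierarchy of logarithmic depth}
\label{sub:hier}

We first group the insertions into few rounds, in the spirit of Kirkpatrick's hierarchy for planar triangulations \cite{Kir}.

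\begin{lemma}\label{lem:hier}
Let $\G$ be as in Theorem~\ref{thm:qp}. There are graphs $\G_0,\dots,\G_D=\G$ with $D=O(\log E)$, such that $\G_0$ has genus one and $\G_{i-1}=\G_i\div F_i$ for some deletable set $F_i$.
\end{lemma}
\begin{proof}
Suppose that $\G\ne\Theta$. Let $J$ be an induced matching with at least $E/13$ edges, and let $F$ be a maximal deletable subset of $J$. Unless $\G\div F=\Theta$, Lemma~\ref{lem:cuts}(i) shows that every edge of $J\setminus F$ lies in a non-trivial 3-edge-cut of $\G\div F$. There are then at least $|J\setminus F|/3$ such cuts. By Lemma~\ref{lem:cuts}(ii), $\G\div F$ has a deletable set with at least $|J\setminus F|/78$ edges.

So two rounds either reach $\Theta$ or delete at least $E/1014$ edges. Hence $\Theta$ is reached after $O(\log E)$ rounds. Its genus is at most one, and deleting one edge lowers the genus by at most one. We can therefore stop at a graph of genus exactly one, replacing the last deleted set by a subset if necessary.
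\end{proof}

\subsection{Regular flows}
\label{sub:regular}

An edge inserted between two nearly parallel edges may be forced to be nearly parallel to both. If its vector were made small, precision would be lost very quickly. We shall instead keep it long, and send it back along edges that have nearly the same direction. The next definition guarantees that there are such edges.

For non-zero vectors $u,v$, let $d(u,v)\in[0,\pi/2]$ be the angle between the lines they span. This is a metric on the set of lines. Given a flow $z$, we write $d(e,f)$ for $d(z_e,z_f)$. Since $\frac2\pi d\le\sin d\le d$, we have
\begin{equation}\label{eq:turn}
d(u,u+\delta)\le\pi\,\frac{|\det(u,\delta)|}{|u|^2}\qquad\text{whenever }|\delta|\le|u|/2.
\end{equation}

\begin{definition}
Let $0<\tau\le1\le K$. A positive flow of size at most $1$ is {\bf $(\tau,K)$-regular} if any two distinct edges $e,f$ belong to a connected subgraph $C_{ef}$ such that
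\[
d(h,h')\le K\,d(e,f)\qquad\text{and}\qquad|z_h|\,d(e,f)\ge\tau
\]
for all edges $h,h'$ of $C_{ef}$.
\end{definition}

\begin{lemma}\label{lem:round}
Let $\G'$ have at most $E$ edges, and let $\G=\G'\div F$ with $F$ deletable. If $\G$ has a $(\tau,K)$-regular flow, then $\G'$ has a $(\tau',K')$-regular flow with
\[
\tau'=\frac{\tau}{26000\,KE^3},\qquad K'=33EK.
\]
\end{lemma}
\begin{proof}
Let $z$ be the given flow. For an edge $h$ of $\G$, set $\rho_h=\min_{f\ne h}d(h,f)$, so that $|z_h|\rho_h\ge\tau$. Each $j\in F$ joins the midpoints of two edges $e_j,f_j$ of $\G$, and all these edges are distinct. Set
\[
\theta_j=d(e_j,f_j),\qquad\sigma=\frac{\tau}{1000\,KE^2}.
\]

\smallskip
\noindent{\it The new flow.}
By \eqref{eq:side}, the vectors for $j$ that give the correct signs at its two ends form an open sector. This sector is bounded by the lines of $z_{e_j}$ and $z_{f_j}$, so its angle is at least $\theta_j$. Treat the edges $j$ in order of increasing $\theta_j$. Choose $\zeta_j$ in the sector with
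\begin{equation}\label{eq:zeta}
|\zeta_j|=\frac{\sigma}{\theta_j},\qquad d(\zeta_j,z_{e_j})\le\theta_j,\qquad d(\zeta_j,u)\ge\frac{\theta_j}{4E},
\end{equation}
where $u$ runs over all the $z_h$ and all the $\zeta_i$ chosen before. This is possible because the last condition excludes directions of total measure at most $\theta_j/2$. Let $z'$ be obtained from $z$ by adding, for each $j$, the vector $\zeta_j$ along a cycle made of $j$ and of a path in $C_{e_jf_j}$.

Call an edge $a$ of $\G'$ old if it is not in $F$. In that case, let $p(a)$ be the edge of $\G$ containing it. For $j\in F$, set $p(j)=e_j$. Write
\[
r_a=d(z'_a,z_{p(a)}),\qquad d'(a,b)=d(z'_a,z'_b).
\]

Let $a$ be old, with $p(a)=h$. Then $z'_a-z_h$ is a sum of at most $E$ terms $\pm\zeta_j$ with $h$ in $C_{e_jf_j}$. For each of these, $|\zeta_j|\le\sigma|z_h|/\tau$ and $d(\zeta_j,z_h)\le2K\theta_j$, so that $|\det(z_h,\zeta_j)|\le2K\sigma|z_h|$. By \eqref{eq:turn}, we obtain
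\begin{equation}\label{eq:old}
|z'_a-z_h|\le\frac{|z_h|}{2},\qquad r_a\le\frac{2\pi EK\sigma}{|z_h|}\le\frac{\rho_h}{100E}.
\end{equation}
In particular, $z'$ is positive at the vertices of $\G$.

Next, let $j\in F$, and let $b$ be old with $p(b)=h$. Whether or not $h=e_j$, \eqref{eq:zeta} gives
\[
\rho_h\le d(\zeta_j,z_h)+\theta_j\le5E\,d(\zeta_j,z_h).
\]
Hence
\begin{equation}\label{eq:mixed}
r_b\le\frac{d(\zeta_j,z_h)}{20},\qquad d'(j,b)\ge\frac{d(\zeta_j,z_h)}{2}\ge\frac{\theta_j}{8E}.
\end{equation}
The first inequality shows that $z'$ is also positive at the two ends of $j$. Its size is at most $2$.

\smallskip
\noindent{\it Regularity.}
Let $a\ne b$ be edges of $\G'$, and write $d'=d'(a,b)$. We shall find a connected subgraph containing $a$ and $b$, of diameter at most $K'd'$ for the angle metric, all of whose edges $c$ satisfy $|z'_c|\,d'\ge\sigma/(13E)$. It follows that $z'/2$ is $(\tau',K')$-regular.

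Suppose first that $a$ and $b$ are the two halves of an edge subdivided by $j$. Their vectors differ by $\pm\zeta_j$. By \eqref{eq:mixed},
\[
|z'_a|\,d'\ge\frac{|\det(z'_a,z'_b)|}{|z'_b|}=|\zeta_j|\sin d'(j,b)\ge\frac{\sigma}{13E}.
\]
The same holds for $b$, so the subgraph $\{a,b\}$ will do.

In all other cases, we claim that
\begin{equation}\label{eq:claim}
r_a,r_b\le8E\,d',\qquad\text{and}\qquad\theta_j\le8E\,d'\ \text{ for }j\in F\cap\{a,b\}.
\end{equation}
If $a$ and $b$ are both old, this follows from \eqref{eq:old}. If exactly one is old, it follows from \eqref{eq:mixed} and $r_j\le\theta_j$. If both are in $F$, it follows from \eqref{eq:zeta}, thanks to the order in which the $\zeta_j$ were chosen. In particular, $|\zeta_j|\,d'\ge\sigma/(8E)$ for $j\in F\cap\{a,b\}$.

If $p(a)=p(b)$, then up to symmetry $a=j\in F$ and $b$ is a half of $e_j$. These two edges are adjacent, and
\[
|z'_b|\,d'\ge\frac{|z_{e_j}|\,\theta_j}{16E}\ge\frac{\tau}{16E}.
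\]
So $\{a,b\}$ will do again.

If $p(a)\ne p(b)$, then \eqref{eq:claim} gives $d(p(a),p(b))\le17E\,d'$. Take $a$, $b$ and all the old edges lying in $C_{p(a)p(b)}$. They form a connected subgraph. For an old edge $c$ in it, \eqref{eq:old} gives
\[
|z'_c|\,d'\ge\frac{\tau}{34E},\qquad r_c\le\frac{K\,d(p(a),p(b))}{100E}\le Kd'.
\]
The diameter of this subgraph is therefore at most $17EKd'+2\cdot8EKd'=K'd'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Let $\G_0,\dots,\G_D$ be as in Lemma~\ref{lem:hier}. By Corollary~\ref{cor:fixed} in genus one and Lemma~\ref{lem:generic}, $\G_0$ has a generic positive integer flow of size $M=E^{O(1)}$. Any two of its vectors make an angle of at least $M^{-2}$. After division by $M$, it is therefore $(M^{-3},2M^2)$-regular, with $C_{ef}=\G_0$ for all $e,f$.

Apply Lemma~\ref{lem:round} $D$ times. The parameter $K$ stays below $E^{O(\log E)}$. We thus obtain a $(\tau,K)$-regular flow $z$ on $\G$ with $1/\tau\le E^{O(\log^2E)}$. For $e\ne f$, we have $|z_f|\ge2\tau/\pi$, and hence
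\[
|\det(z_e,z_f)|\ge\tfrac2\pi\,|z_e|\,|z_f|\,d(e,f)\ge\tau^2/3.
\]
Multiply $z$ by $N=\lceil10E/\tau^2\rceil$, round its values outside a spanning tree to the nearest lattice points, and extend by conservation. Each vector moves by at most $E$, so each determinant changes by at most $2NE+E^2<N^2\tau^2/3$. The resulting integer flow is positive and generic, of size at most $2N$.
\end{proof}

\subsection{Proof of the main theorem}
\label{sub:main}

We first extend $G$ to a simple triangulation. Every face of $G$ has some length $l\ge3$. Inside this face, draw a cycle of $l$ new vertices, and join the $i$-th one to both ends of the $i$-th boundary edge. Then join all $l$ of them to a new central vertex. The result is a simple triangulation with $9m$ edges, so its dual graph $\G$ is 3-edge-connected.

By Proposition~\ref{prop:skeleton}, $\G$ has a stable skeleton $H$ of genus $g$ with $E\le42g$ branches. By Theorem~\ref{thm:qp}, $\bar H$ has a generic positive integer flow of size at most $\exp(O(\log^3(2g)))$. By Proposition~\ref{prop:extend}, $\G$ has a positive integer flow of area at most $\exp(O(\log^3(2g)))\,m^2$. As explained in Paragraph~\ref{sub:flows}, this flow is a grid drawing of the triangulation, and hence of $G$, on a square-tiled surface with that many squares.\qed

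\subsection{Examples}
\label{sub:ex}

We end with the case of the torus, and with the lower bound.

\begin{example}
For $g=1$, Gauss--Bonnet excludes cone points, so the surface is the quotient of $\R^2$ by a sublattice of $\Z^2$. By the Smith normal form, a unimodular change of coordinates turns this sublattice into $w\Z\times h\Z$. Thus, every simple toroidal map with $n$ vertices has a periodic straight-line drawing on a $w\times h$ grid with $wh=O(n^2)$.
\end{example}

\begin{example}\label{ex:nested}
The nested triangles that give the planar lower bound (see \cite{FPP}) work in any genus. Fix a simple triangulation of $\Si$. Inside one of its faces, draw $r$ disjoint nested 3-cycles, and triangulate the annuli between them. This adds $9r$ edges.

Consider a positive integer flow of the dual graph. The chosen face is a disc, so the flow integrates to a map from the vertices in this disc to $\Z^2$. Let $\lambda$ be a non-zero integer linear form. The neighbours of an interior vertex wind around it at least once, so $\lambda$ takes both larger and smaller values on them. Hence the width in the direction $\lambda$ grows by at least $2$ from each 3-cycle to the next one outwards. The outermost 3-cycle therefore maps to a triangle of width at least $2r-1$.

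Let $S$ be the area of this triangle, which is the total area of the faces it encloses. The linear forms giving it width at most $w$ fill a centrally symmetric hexagon of area $3w^2/(2S)$. By Minkowski's theorem, some non-zero integer form gives it width at most $\sqrt{8S/3}$. Therefore $S\ge\frac38(2r-1)^2$. For every $g\ge1$, the area of a grid drawing thus grows quadratically with $m$ in the worst case.
\end{example}

\begin{remark}
We know of no lower bound that is superquadratic in $m$, even when $g$ is proportional to $m$. By Propositions~\ref{prop:skeleton} and \ref{prop:extend}, a polynomial bound in Theorem~\ref{thm:qp} would replace the factor $\exp(C\log^3(2g))$ by a polynomial in $g$. Whether such a bound holds remains open.
\end{remark}

\end{document}
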